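\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{geometry}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{announcethm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Chow}{\mathrm{CH}^{\Delta}}
\newcommand{\Cyc}{\mathrm{Z}^{\Delta}}
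\newcommand{\Kzero}{\mathrm{K}_0}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\odim}{\overline{\dim}}

\begin{document}
\title{Localization sequences for relative tensor triangular Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the localization sequence for Klein's relative tensor triangular Chow groups is exact, answering a question he left open. The proof needs no model. The noetherian hypothesis on the spectrum can be replaced by a condition on the dimension function, which for schemes is also necessary. A model extends the sequence to a long exact sequence, and we show that without a model it cannot be extended functorially by even one term. In particular, no functor on triangulated categories continues the localization sequence of Grothendieck groups to the left.
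\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\cT$ be a compactly-rigidly generated tensor triangulated category acting on a compactly generated triangulated category $\cK$, and fix a dimension function on $X=\Spc(\cT^c)$. Building on Balmer's tensor triangular Chow groups \cite{Bal13,Kle16a}, Klein \cite{Kle15} attached to these data cycle groups $\Cyc_p(\cT,\cK)$ and Chow groups $\Chow_p(\cT,\cK)$. Assuming that $X$ is noetherian and that the local-to-global principle holds, he showed that an open subset $U\subset X$ with complement $Z$ gives a short exact sequence of cycle groups and a complex
\begin{equation}\label{eqloc}
\Chow_p(\cT,\cK_Z)\xrightarrow{\iota_p}\Chow_p(\cT,\cK)\xrightarrow{\ell_p}\Chow_p(\cT_U,\cK_U)\to 0
\end{equation}
with $\ell_p$ surjective \cite[Theorem 5.9]{Kle15}. For algebraic varieties this complex is exact \cite[Proposition 1.8]{Ful98}. Klein left open whether it is exact in general, and settled the case where $p>\dim(Z)$ and $\cK^c/\cK^c_Z$ is idempotent complete \cite[Remark 5.10, Proposition 5.12]{Kle15}. Belmans and Klein \cite{BK17} later found a second description of the Chow groups, which we shall use. We know of no further progress on the question.

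This article answers the question and then determines how far the answer can be pushed. We call a dimension function \emph{admissible} if its upper semicontinuous envelope for the constructible topology is again a dimension function (see Definition \ref{dfnadm}). On a noetherian space every dimension function is admissible.

\begin{announcethm}[\ref{thmloc}]
If the dimension function is admissible, then \eqref{eqloc} is exact for every $\cK$, every quasi-compact open subset $U$ and every $p\in\mathbb Z$.
\end{announcethm}

No model, local-to-global principle or idempotent completeness is assumed. The hypothesis that remains cannot be removed: \eqref{eqloc} can fail to be exact in the middle for $\cK=\cT=\D(A)$, with $A$ a one-dimensional ring and the Krull dimension (see Example \ref{exbouquet}). For schemes, admissibility is precisely the right condition.

\begin{announcethm}[\ref{thmconverse}]
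Let $\cT$ be the derived category of a quasi-compact, quasi-separated scheme, with a dimension function that does not take the value $-\infty$. Then \eqref{eqloc} is exact for all $\cK$, $U$ and $p$ if and only if the dimension function is admissible.
\end{announcethm}

The last two sections concern the kernel of $\iota_p$. If $\cK^c$ is the homotopy category of a stable $\infty$-category, then \eqref{eqloc} is the end of a long exact sequence (see Theorem \ref{thmles}); this follows Quillen's pattern for schemes. Since \eqref{eqloc} is defined and exact without a model, one would like the same to be true of its continuation. This is impossible, already for the first new term.

\begin{announcethm}[\ref{thmghost} and Corollary \ref{cornogo}]
There is a discrete valuation ring $R$ with the following property. Let $\cT=\D(R)$, with the Krull dimension, and let $U$ be the generic point. Then no functor $\mathsf E$ on triangulated categories with a $\cT_U$-action fits into an exact sequence
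\[\mathsf E(\cK_U)\to\Chow_0(\cT,\cK_Z)\xrightarrow{\iota_0}\Chow_0(\cT,\cK)\]
that is natural in $\cK$. Likewise, no functor $\mathsf E$ on essentially small triangulated categories fits into a natural exact sequence $\mathsf E(\cC/\cS)\to\Kzero(\cS)\to\Kzero(\cC)$ for all thick subcategories $\cS\subset\cC$.
\end{announcethm}

Here $\mathsf E$ is understood to take the same value on isomorphic exact functors. The closest earlier result is Schlichting's theorem \cite{Sch02} that no $\mathrm K$-theory of triangulated categories satisfies both localization and agreement with Quillen's $\mathrm K$-theory. Particular candidates for $\mathrm K_1$ are studied in \cite{Bre11,MTW15}. Our statement needs no agreement axiom and applies to every candidate in degree one. We prove it by constructing two dg functors that induce isomorphic exact functors but different maps on $\mathrm K_1$. Non-isomorphic dg functors with isomorphic underlying exact functors were found by Canonaco and Stellari \cite{CS12}, and the mechanism in our example is related to Ferrand's observation that traces are not additive on exact triangles \cite{Fer05}. The example lives in odd characteristic; we make no claim about theories defined only for $\mathbb Q$-linear categories.

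\section{Preliminaries}

\begin{conv}
Throughout, $\cT$ is a compactly-rigidly generated tensor triangulated category acting, in the sense of \cite{Ste13}, on a compactly generated triangulated category $\cK$. The spectral space $X=\Spc(\cT^c)$ need not be noetherian. It carries a \emph{dimension function} \cite{Bal07}, that is, a map $\dim:X\to\mathbb Z\cup\{\pm\infty\}$ such that $\dim(y)\le\dim(x)$ for $y\in\overline{\{x\}}$, where equality at a finite value forces $y=x$. The dimension of a subset is the supremum of the dimensions of its points. The letter $U$ denotes a quasi-compact open subset and $Z$ its complement.
\end{conv}

\subsection{Subquotients attached to Thomason subsets}
A subset of $X$ is \emph{Thomason} if it is a union of closed subsets with quasi-compact complements. Equivalently, it is closed under specialization and open in the constructible topology. Indeed, $\overline{\{x\}}$ is the directed intersection of the closed sets with quasi-compact complement that contain $x$, and the constructible topology is compact.

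A Thomason subset $V$ gives acyclization and localization functors $\Gamma_V$ and $L_V$ on $\cK$. These functors commute with each other, and $\Gamma_V\Gamma_W\cong\Gamma_{V\cap W}$ and $L_VL_W\cong L_{V\cup W}$ \cite{BF11}. The subcategory $\cK_V:=\Gamma_V\cK=\ker(L_V)$ is generated by $\cK^c_V:=\cK_V\cap\cK^c$ \cite[Lemma 4.4, Corollary 4.11]{Ste13}. For Thomason subsets $W\subset V$ we put
\[\cC(V,W):=(\cK^c_V/\cK^c_W)^\natural\simeq(L_W\cK_V)^c,\qquad \Kzero(V,W):=\Kzero(\cC(V,W)).\]
Here $\natural$ denotes idempotent completion, and the equivalence is Neeman's localization theorem (see \cite[Theorem 5.6.1]{Kra10}). An inclusion of pairs $(V,W)\subset(V',W')$ induces a functor $\cC(V,W)\to\cC(V',W')$, given by $L_{W'}$. Maps between the groups $\Kzero(V,W)$ will always be induced in this way.

We use two standard facts on Grothendieck groups. For a thick subcategory $\cS\subset\cC$, the sequence $\Kzero(\cS)\to\Kzero(\cC)\to\Kzero(\cC/\cS)\to0$ is exact \cite[VIII.3.1]{SGA5}. For a dense triangulated subcategory $\cS\subset\cC$, Thomason's theorem \cite[Section 2]{Tho97} says that $\Kzero(\cS)\to\Kzero(\cC)$ is injective, and that an object lies in $\cS$ if and only if its class lies in the image.

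\begin{lma}\label{lmapairs}
\begin{enumerate}[label=(\alph*)]
\item (Excision.) If $(V,W)\subset(V',W')$ and $V\setminus W=V'\setminus W'$, then $\cC(V,W)\to\cC(V',W')$ is an equivalence.
\item For Thomason subsets $W\subset V\subset Y$, the sequence $\cC(V,W)\to\cC(Y,W)\to\cC(Y,V)$ is exact up to direct summands, and $\Kzero(V,W)\to\Kzero(Y,W)\to\Kzero(Y,V)$ is exact.
\end{enumerate}
\end{lma}
\begin{proof}
(a) We have $W=V\cap W'$ and $V'=V\cup W'$. For $a\in\cK_V$ the first equality gives $\Gamma_Wa\cong\Gamma_{W'}a$, hence $L_Wa\cong L_{W'}a$. For $b\in L_{W'}\cK_{V'}$ the second gives $L_Vb\cong L_{V'}b=0$, hence $b\in\cK_V$. Thus $L_W\cK_V=L_{W'}\cK_{V'}$, and $L_{W'}$ is isomorphic to the identity on this category.

(b) Neeman's theorem, applied to $L_W\cK_V\subset L_W\cK_Y$, shows that $\cC(V,W)$ is thick in $\cC(Y,W)$ and that the quotient is dense in $\cC(Y,V)$. Now use the two facts above.
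\end{proof}

\subsection{Relative cycle groups and Chow groups}
For $p\in\mathbb Z$, let $W_p\subset X$ be the union of all closed subsets of dimension $\le p$ with quasi-compact complement, and put $\cK_{(p)}:=\cK_{W_p}$.

\begin{dfn}[cf.\ \cite{Bal13,Kle15,BK17}]
The \emph{cycle group} is $\Cyc_p(\cT,\cK):=\Kzero(W_p,W_{p-1})$. A cycle is \emph{rationally trivial} if it is the image of an element of
\[\ker\big(\Kzero(W_p,\emptyset)\to\Kzero(W_{p+1},\emptyset)\big).\]
The \emph{Chow group} $\Chow_p(\cT,\cK)$ is the group of cycles modulo the rationally trivial ones.
\end{dfn}

If $X$ is noetherian, then $W_p=\{x:\dim(x)\le p\}$ and this is the definition of \cite{BK17}. It agrees with that of \cite{Kle15} when the local-to-global principle holds. For arbitrary $X$ and $\cK=\cT$, we have $\cT^c_{(p)}=\{a:\dim(\supp(a))\le p\}$, so we recover the groups of $\cT^c$ defined in \cite{Kle16a}.

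The next lemma is due to Belmans and Klein. We include a proof because they assume $X$ to be noetherian.

\begin{lma}[see {\cite[Proposition 3.2]{BK17}}]\label{lmarat}
A cycle $\alpha\in\Cyc_p(\cT,\cK)$ is rationally trivial if and only if it vanishes in $\Kzero(W_{p+1},W_{p-1})$.
\end{lma}
\begin{proof}
The condition is clearly necessary. Assume that it holds, and write $\alpha=[a]$ for an object $a$. By Thomason's theorem, $a\cong L_{W_{p-1}}b$ for some $b\in\cK^c_{(p+1)}$. As $L_{W_p}b\cong L_{W_p}a=0$, we have $b\in\cK^c_{(p)}$. Lemma \ref{lmapairs}(b) for $\emptyset\subset W_{p-1}\subset W_{p+1}$ yields $b'\in\cK^c_{(p-1)}$ with $[b]=[b']$ in $\Kzero(W_{p+1},\emptyset)$. The element $[b]-[b']\in\Kzero(W_p,\emptyset)$ maps to $\alpha$ and shows that $\alpha$ is rationally trivial.
\end{proof}

The category $\cT_U:=L_Z\cT$ is compactly-rigidly generated with spectrum $U$, and it acts on $\cK_U:=L_Z\cK$. For a Thomason subset $V\subset X$, the functors $\Gamma_{V\cap U}$ and $L_{V\cap U}$ of this action are the restrictions of $\Gamma_V$ and $L_V$ (see \cite[Section 8]{Ste13} and \cite[Theorem 6.3]{BF11}). As in \cite{Kle15}, we give $U$ the restricted dimension function, and we write $W_p^U\subset U$ for the resulting filtration. Since $W_p\cap U\subset W^U_p$, the functors $\cK_Z\to\cK\to\cK_U$ respect the filtrations. They induce maps $i_p,l_p$ on cycle groups and the maps $\iota_p,\ell_p$ of \eqref{eqloc}.

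\section{Exactness of the localization sequence}

\begin{dfn}\label{dfnadm}
For $x\in X$, let $\odim(x)$ be the infimum of $\dim(C)$ over all constructible subsets $C$ containing $x$. We call $\dim$ \emph{admissible} if $\odim$ is a dimension function.
\end{dfn}

If all the sets $\{x:\dim(x)\le p\}$ are Thomason, then $\odim=\dim$, so $\dim$ is admissible. This covers every dimension function on a noetherian space. It is also the condition that defines the spectral dimension functions of \cite{Ste17}.

\begin{lma}\label{lmaadm}
Suppose that $\odim$ does not increase under specialization. Then
\[W_p=\{x:\odim(x)\le p\}\qquad\text{and}\qquad W^U_p=W_p\cap U.\]
If $\dim$ is admissible, then the following subsets of $X$ are Thomason:
\[A_p:=W_{p-1}\cup(W_p\cap Z),\qquad B_p:=W_{p-1}\cup(W_p\cap U).\]
\end{lma}
\begin{proof}
The set $\{\odim\le p\}$ is the interior of $\{\dim\le p\}$ in the constructible topology, so it contains $W_p$. It is closed under specialization, hence Thomason, hence contained in $W_p$. As $U$ is constructible, the envelope of $\dim|_U$ is $\odim|_U$, and the second formula follows from the first one applied to $U$.

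The set $A_p$ is clearly Thomason, and $B_p$ is open in the constructible topology. If $\dim$ is admissible, then every proper specialization of a point of $W_p$ lies in $W_{p-1}$, so $B_p$ is closed under specialization.
\end{proof}

Assume for the rest of the section that $\dim$ is admissible. By Lemma \ref{lmaadm}, the subquotients of the filtrations of $\cK^c_Z$ and $\cK^c_U$ are, for $q\le p$,
\[\cC(W_p\cap Z,W_q\cap Z)\qquad\text{and}\qquad\cC(W_p\cup Z,W_q\cup Z).\]

\begin{lma}\label{lmasplit}
The sequence
\[\cC(W_p\cap Z,W_{p-1}\cap Z)\to\cC(W_p,W_{p-1})\to\cC(W_p\cup Z,W_{p-1}\cup Z)\]
is exact up to direct summands. Its first functor has a retraction and its second has a section.
\end{lma}
\begin{proof}
Excision identifies the sequence with $\cC(A_p,W_{p-1})\to\cC(W_p,W_{p-1})\to\cC(W_p,A_p)$, to which Lemma \ref{lmapairs}(b) applies. We have $A_p\cup B_p=W_p$ and $A_p\cap B_p=W_{p-1}$. So, again by excision, both compositions
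\[\cC(A_p,W_{p-1})\to\cC(W_p,W_{p-1})\to\cC(W_p,B_p),\qquad
\cC(B_p,W_{p-1})\to\cC(W_p,W_{p-1})\to\cC(W_p,A_p)\]
are equivalences.
\end{proof}

We can now prove the main result. The point is that a rational equivalence on $U$ already takes place on $B_{p+1}$, which contains no points of $Z$ outside $W_p$.

\begin{thm}\label{thmloc}
Suppose that $\dim$ is admissible, for instance that $X$ is noetherian. Then, for every quasi-compact open subset $U$ and every $p\in\mathbb Z$, the sequence
\[0\to\Cyc_p(\cT,\cK_Z)\xrightarrow{i_p}\Cyc_p(\cT,\cK)\xrightarrow{l_p}\Cyc_p(\cT_U,\cK_U)\to0\]
is split exact, and the sequence
\[\Chow_p(\cT,\cK_Z)\xrightarrow{\iota_p}\Chow_p(\cT,\cK)\xrightarrow{\ell_p}\Chow_p(\cT_U,\cK_U)\to0\]
is exact.
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{lmasplit}. It implies that $\ell_p$ is surjective and that $\ell_p\iota_p=0$. Identify $\Cyc_p(\cT,\cK_Z)$ with $\Kzero(A_p,W_{p-1})$ and consider the commutative diagram
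\[\xymatrix{
\Kzero(A_p,W_{p-1})\ar[r]^-{i_p}\ar@{=}[d]&\Kzero(W_p,W_{p-1})\ar[r]^-{l_p}\ar[d]^{v}&\Kzero(W_p\cup Z,W_{p-1}\cup Z)\ar[d]^{v'}\\
\Kzero(A_p,W_{p-1})\ar[r]&\Kzero(B_{p+1},W_{p-1})\ar[r]&\Kzero(W_{p+1}\cup Z,W_{p-1}\cup Z).
}\]
We have
\[B_{p+1}\setminus A_p=(W_{p+1}\setminus W_{p-1})\cap U=(W_{p+1}\cup Z)\setminus(W_{p-1}\cup Z).\]
Excision therefore identifies the lower right group with $\Kzero(B_{p+1},A_p)$, and the lower row is exact by Lemma \ref{lmapairs}(b).

Let $\alpha$ be a cycle such that $l_p(\alpha)$ is rationally trivial. Then $v'l_p(\alpha)=0$ by Lemma \ref{lmarat} for $\cK_U$. Exactness of the lower row gives $\beta\in\Cyc_p(\cT,\cK_Z)$ with $v(\alpha-i_p\beta)=0$. Since $B_{p+1}\subset W_{p+1}$, the cycle $\alpha-i_p\beta$ also vanishes in $\Kzero(W_{p+1},W_{p-1})$. It is rationally trivial by Lemma \ref{lmarat}, so the class of $\alpha$ lies in $\im(\iota_p)$.
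\end{proof}

In particular, the idempotent completeness assumed in \cite[Proposition 5.12]{Kle15} is not needed.

\begin{cor}
If $Z$ does not meet $W_p\setminus W_{p-1}$, for example if $p>\dim(Z)$, then $\ell_p$ is an isomorphism.
\end{cor}
\begin{proof}
In this case $\Cyc_p(\cT,\cK_Z)=0$.
\end{proof}

\begin{cor}[Mayer--Vietoris]
Let $X=U_1\cup U_2$ with $U_1,U_2$ quasi-compact and open, and put $U_{12}=U_1\cap U_2$. Then the sequence
\[\Chow_p(\cT,\cK)\to\Chow_p(\cT_{U_1},\cK_{U_1})\oplus\Chow_p(\cT_{U_2},\cK_{U_2})\to\Chow_p(\cT_{U_{12}},\cK_{U_{12}})\to0,\]
in which the second map is the difference of the restrictions, is exact.
\end{cor}
\begin{proof}
Only exactness in the middle needs an argument. Let $\alpha_1,\alpha_2$ agree on $U_{12}$. After subtracting a lift of $\alpha_1$, we may assume that $\alpha_1=0$. Put $Z=X\setminus U_1=U_2\setminus U_{12}$. By Theorem \ref{thmloc} on $U_2$, the class $\alpha_2$ comes from $(\cK_{U_2})_Z=(\cK_Z)_{U_2}$. By the surjectivity of $\ell_p$ for $\cK_Z$, it comes from $\Chow_p(\cT,\cK_Z)$. The resulting class in $\Chow_p(\cT,\cK)$ restricts to $(0,\alpha_2)$.
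\end{proof}

\begin{rem}
For varieties, one proves exactness by viewing a rational function on a subvariety of $U$ as a rational function on its closure. The analogue of a rational function proposed in \cite{Bal13} (see also \cite{Kle16a}) is an automorphism $gs^{-1}$ in $\cK^c_{(p+1)}/\cK^c_{(p)}$, with divisor $[\cone(g)]-[\cone(s)]$. The classical proof does not carry over, because these divisors need not generate the rationally trivial cycles.

To see this, let $\cK=\cT$ be the derived category of the dg algebra $k[u]$, where $k$ is a field, $|u|=2$ and the differential is zero. Compact objects are finite sums of shifts of $k[u]$ and $k[u]/(u^j)$, and the spectrum has two points, of Krull dimensions $0$ and $1$. The Euler characteristic gives $\Cyc_0\cong\mathbb Z$, with generator $[k]$. This generator is rationally trivial, since $k$ is the cone of $u:\Sigma^{-2}k[u]\to k[u]$. On the other hand, any automorphism of a compact $k[u^{\pm1}]$-module is conjugate to one given by constant matrices on $k[u]^m\oplus\Sigma k[u]^n$. That one lifts to an automorphism in $\cT^c$, so all divisors vanish.
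\end{rem}

\section{Non-noetherian schemes}
In this section $X$ is a quasi-compact, quasi-separated scheme and $\cT=\D_{\mathrm{qc}}(X)$, so that $\Spc(\cT^c)$ is the underlying space of $X$. A morphism $f:\Spec A\to X$ gives an action of $\cT$ on $\cK=\D(A)$. For this action, $\cK^c_V$ consists of the perfect complexes supported on $f^{-1}(V)$, and $\cK_U=\D_{\mathrm{qc}}(f^{-1}U)$.

\begin{thm}\label{thmconverse}
Suppose that $\dim$ does not take the value $-\infty$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\dim$ is admissible.
\item The sequence \eqref{eqloc} is exact for all $\cK$, $U$ and $p$.
\item The map $\ell_p$ is surjective for all $U$ and $p$, and all $\cK$ of the form $\D(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thmloc}, it remains to deduce (i) from (iii). Note that $\odim\ge\dim>-\infty$.

Let $x$ be a point with $\odim(x)=p\in\mathbb Z$. It lies in a constructible set of dimension $p$. We may take this set to be closed, with quasi-compact complement, in some quasi-compact open $U$. Then $x\in W^U_p\setminus W^U_{p-1}$. For $\cK=\D(\kappa(x))$ we get $\Chow_p(\cT_U,\cK_U)\cong\mathbb Z$. By (iii), $\Chow_p(\cT,\cK)\ne0$, which forces $x\in W_p$. Every specialization $y$ of $x$ then lies in $W_p$, so $\odim(y)\le p$. Hence $\odim$ does not increase under specialization, and the first part of Lemma \ref{lmaadm} applies.

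Suppose now that $y\neq x$ is a specialization of $x$ with $\odim(y)=\odim(x)=p\in\mathbb Z$. Let $S$ be the local ring at $y$ of the reduced closure of $x$. Then $\Spec S$ maps into $W_p\setminus W_{p-1}$. Choose a quasi-compact open $U$ containing $x$ but not $y$, and let $I\subsetneq S$ be an ideal defining the preimage of $Z$. The $S$-algebra $A=S\times_{S/I}S$ is local, while the preimage $U_A$ of $U$ in $\Spec A$ is a disjoint union of two non-empty open sets. For $\cK=\D(A)$ we have $\cK_{(p-1)}=0$ and $\cK_{(p)}=\cK$, and likewise for $\cK_U$. So $\ell_p$ is the restriction map
\[\mathbb Z=\Kzero(A)\to\Kzero(\D^{\mathrm{perf}}(U_A)).\]
Its image consists of classes of constant rank, so it is not surjective. This contradicts (iii).
\end{proof}

Without admissibility, exactness in the middle can fail too, even for $\cK=\cT$.

\begin{ex}\label{exbouquet}
Let $E$ be an elliptic curve over an algebraically closed field $k$, and write $E\setminus\{0\}=\Spec B$. Choose a closed point $x$ with $2x\ne0$, and put $z=-x$. Glue infinitely many affine lines to $\Spec B$ at $z$; that is, let
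\[A=B\times_k k[t_1,t_2,\dots]/(t_it_j:i\ne j),\]
where the maps to $k$ are evaluation at $z$ and at the origin. Equip $X=\Spec A$ with the Krull dimension, and let $\cK=\cT=\D(A)$ and $U=\Spec B\setminus\{z\}$. Then $W_{-1}=\emptyset$ and $W_1=X$. Finitely many functions that vanish at $z$ vanish on almost all of the lines, so $z\notin W_0$.

The module $\kappa(x)$ is perfect and defines a $0$-cycle. Its class lies in $\ker(\ell_0)$, as $x$ is a principal divisor on $U$. Restriction to $\Spec B$ gives a homomorphism $\Chow_0(\cT,\cT)\to\Kzero(B)$. This homomorphism kills $\im(\iota_0)$, because $W_0\cap Z$ does not meet $\Spec B$. It does not kill $[\kappa(x)]$, because $x$ is not principal on $\Spec B$. Hence $\im(\iota_0)\ne\ker(\ell_0)$.
\end{ex}

\section{Continuing the sequence with a model}
We return to a general $\cT$ with an admissible dimension function. Suppose that $\cK^c$ is the homotopy category of a stable $\infty$-category; we do not require the action to lift. Then each $\cC(V,W)$ inherits a model, and we write $\mathrm K_n(V,W)$ for its non-connective $\mathrm K$-groups. Since non-connective $\mathrm K$-theory is localizing \cite{Sch06,BGT13}, a triple $W\subset V\subset Y$ gives a natural long exact sequence, with boundary maps $\mathrm K_n(Y,V)\to\mathrm K_{n-1}(V,W)$.

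These maps form the complex
\[G^{(p)}(\cK):\quad\cdots\to\mathrm K_2(W_{p+2},W_{p+1})\to\mathrm K_1(W_{p+1},W_p)\to\mathrm K_0(W_p,W_{p-1})\to0,\]
with $\mathrm K_n$ in degree $n$. It is a truncated row of the niveau spectral sequence. For schemes this construction goes back to Quillen \cite{Qui73} (see also \cite{Bal09}), and for tensor triangulated categories it appears in \cite{Kle16b}. Put $\Chow_p(\cT,\cK;n):=\mathrm H_n(G^{(p)}(\cK))$. By Lemma \ref{lmarat}, $\Chow_p(\cT,\cK;0)=\Chow_p(\cT,\cK)$.

\begin{thm}\label{thmles}
Give $\cK^c_Z$ and $\cK^c_U$ the induced models. Then there is a long exact sequence
\[\cdots\to\Chow_p(\cT,\cK_Z;n)\to\Chow_p(\cT,\cK;n)\to\Chow_p(\cT_U,\cK_U;n)\to\Chow_p(\cT,\cK_Z;n-1)\to\cdots\]
that ends in \eqref{eqloc}.
\end{thm}
\begin{proof}
Naturality of the boundary maps gives chain maps $G^{(p)}(\cK_Z)\to G^{(p)}(\cK)\to G^{(p)}(\cK_U)$. An exact functor of stable $\infty$-categories is an equivalence as soon as it is one on homotopy categories. Hence excision and Lemma \ref{lmasplit} hold for the models, and these chain maps form a degreewise split short exact sequence. Pass to homology.
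\end{proof}

This is the analogue of the localization sequence for Chow groups with coefficients \cite{Ros96}.

\section{Continuing the sequence without a model}
By a \emph{$\cT$-module} we mean a compactly generated triangulated category with an action of $\cT$. A \emph{morphism} of $\cT$-modules is an exact functor that preserves coproducts and compact objects and commutes with the actions up to a given coherent isomorphism. A morphism $\Phi:\cK\to\cK'$ induces maps $\Phi_*$ on Chow groups and a morphism $\Phi_U:\cK_U\to\cK'_U$ of $\cT_U$-modules.

\begin{conv}
Let $k$ be an algebraically closed field of odd characteristic $r$, let $R=k[t]_{(t)}$ and let $F=k(t)$. We take $\cT=\D(R)$ with the Krull dimension, $Z$ the closed point and $U$ the generic point. Thus $\cT_U=\D(F)$. For every $\cT$-module $\cK$ we have $\Chow_0(\cT,\cK_Z)=\Kzero(\cK^c_Z)$, and $\ker(\iota_0)$ is the kernel of $\Kzero(\cK^c_Z)\to\Kzero(\cK^c)$. Dg categories are graded cohomologically.
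\end{conv}

\begin{thm}\label{thmghost}
There are morphisms of $\cT$-modules $\Phi,\Psi:\cK\to\cK'$ and an element $\alpha\in\ker(\iota_0)\subset\Chow_0(\cT,\cK_Z)$ such that $\Phi_U\cong\Psi_U$ as morphisms of $\cT_U$-modules, but $\Phi_*\alpha\ne\Psi_*\alpha$ in $\Chow_0(\cT,\cK'_Z)$.
\end{thm}

We first construct a dg category on whose cohomology a certain trace vanishes. This trace yields $\Phi$ and $\Psi$, and a secondary invariant will tell them apart.

\subsection{A category of matrix factorizations}
Let $u$ have degree $2$. Denote by $\cV$ the dg category of finitely generated graded $k[u^{\pm1}]$-modules, with zero differentials. For an endomorphism $f$ of degree $0$ of $V\in\cV$, put $\str(f)=\tr(f|V^0)-\tr(f|V^1)$, and put $\str(f)=0$ in other degrees. Then $\str$ vanishes on graded commutators.

\begin{lma}\label{lmamf}
There are a small pretriangulated dg category $\cD$ over $k$ and a dg functor $G:\cD\to\cV$ with the following properties.
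\begin{enumerate}[label=(\alph*)]
\item $\mathrm H^0(\cD)$ is a Krull--Schmidt category with finite-dimensional morphism spaces and finitely many indecomposable objects up to isomorphism.
\item $\str(Gf)=0$ for every closed endomorphism $f$ in $\cD$.
\item There are exact triangles $a_i\to a_i\to c\to\Sigma a_i$ for $i=0,1$, with the same object $c$, such that $Ga_i$ is concentrated in degrees of parity $i$ and $Gc$ is one-dimensional in each degree.
\end{enumerate}
\end{lma}
\begin{proof}
Let $S=k[[x,y]]$, $w=y(y-x^r)$ and $\Lambda=S/(w)$. Let $\mathrm{MF}$ be the dg category of matrix factorizations of $w$. Its objects are finitely generated free graded $S[u^{\pm1}]$-modules with an endomorphism of degree one whose square is $uw$. Its homotopy category is equivalent to the stable category of maximal Cohen--Macaulay $\Lambda$-modules, and to $\D^{\mathrm b}(\mathrm{mod}\,\Lambda)/\D^{\mathrm{perf}}(\Lambda)$ \cite{Eis80,Buc21}. As $\Lambda$ is a complete isolated singularity, this category is Krull--Schmidt with finite-dimensional morphism spaces.

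We recall the well-known classification of its objects. A maximal Cohen--Macaulay module is the fibre product of its torsion-free quotients on the two branches $\Lambda/(y)$ and $\Lambda/(y-x^r)$. These quotients are free $k[[x]]$-modules, and they are glued along surjections onto a module $N$ killed by $x^r$. After splitting off copies of the branches, both surjections are projective covers. Decomposing $N$ into cyclic modules shows that the indecomposable modules are the two branches and
\[\{(f,g)\in k[[x]]^2: f\equiv g \bmod x^j\},\qquad 1\le j\le r.\]
Each of the latter is an extension of one branch by the other.

Reduction modulo $y$ is a dg functor from $\mathrm{MF}$ to dg $k[u^{\pm1}]$-modules. The branches correspond to the factorizations $(y,y-x^r)$ and $(y-x^r,y)$. Their reductions have cohomology $k[x]/(x^r)$ in the degrees of one parity and zero in the others, and the two parities are opposite. Call these objects $a_0,a_1$ according to the parity. It follows that the reduction of any object has finite-dimensional cohomology in each degree, and that $\chi=\dim_k\mathrm H^0-\dim_k\mathrm H^1$ is divisible by $r$.

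Since $k[u^{\pm1}]$ is a graded field, $\cV$ is quasi-equivalent to the dg category of dg modules with degreewise finite-dimensional cohomology. Let $\cD\to\mathrm{MF}$ be a cofibrant replacement in the model structure of \cite{Tab05}. Reduction modulo $y$ is then represented by a dg functor $G:\cD\to\cV$, and (a) holds.

It suffices to check (b) in degree $0$ on indecomposable objects. There the class of $f$ is a scalar $\lambda$ plus a nilpotent, so $\str(Gf)=\lambda\chi=0$ in $k$. For (c), let $c$ correspond to the residue field of $\Lambda$. It is the cone of multiplication by $x$ on either branch. Hence $Gc$ is the cone of $x$ on $Ga_0$, which is one-dimensional in each degree.
\end{proof}

\subsection{The two functors}
Let $M$ be the graded $k$-linear dual of the diagonal bimodule of $\cD$, so that $M(a,b)=\Hom_k(\cD(b,a),k)$. For $m\in M(a,a)$ put $\tau(m)=m(\id_a)$. The functional $\tau$ vanishes on boundaries and on graded commutators, and $(m,g)\mapsto\tau(mg)$ is the evaluation pairing. For a homogeneous morphism $f\in\cD(a,b)$ of degree $|f|$, define $\delta(f)\in M^{|f|}(a,b)$ by
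\begin{equation}\label{eqdelta}
\tau(\delta(f)g)=|f|\cdot\str(G(fg))\qquad\text{for all }g\in\cD(b,a).
\end{equation}
Degrees add under composition and $\str$ is a graded trace, so $\delta(f'f)=\delta(f')f+f'\delta(f)$. The functor $G$ kills boundaries, so $\delta(df)=0=d\delta(f)$. Thus $\delta$ is a derivation that commutes with the differentials. If $f$ is closed, then $\delta(f)$ pairs to zero with every closed $g$, by Lemma \ref{lmamf}(b). Since $\mathrm H^*M$ is dual to $\mathrm H^*\cD$, we conclude:
\begin{equation}\label{eqghost}
\delta\text{ maps cycles to boundaries.}
\end{equation}
We extend $G$, $\str$, $\tau$ and $\delta$ linearly to $R$ and $F$.

Let $\cD\oplus M$ be the trivial square-zero extension, and put $\cA'=(\cD\oplus M)\otimes_kR$. Let $\cA\subset\cD\otimes_kR$ be the dg subcategory with the same objects whose morphisms are spanned over $R$ by the identities and the multiples of $t$. As $\delta$ kills identities, the formulas
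\[\phi(f)=f,\qquad\psi(f)=f+t^{-1}\delta(f)\]
define $R$-linear dg functors $\phi,\psi:\cA\to\cA'$. The derived categories $\cK=\D(\cA)$ and $\cK'=\D(\cA')$ are $\cT$-modules via the derived tensor product over $R$. Induction along $\phi$ and $\psi$ gives morphisms $\Phi,\Psi:\cK\to\cK'$. Note that $\cK_U=\D(\cA\otimes_RF)=\D(\cD\otimes_kF)$.

\begin{lma}\label{lmaiso}
The morphisms $\Phi_U$ and $\Psi_U$ are isomorphic.
\end{lma}
\begin{proof}
We first show that each $N\in\cK_U$ is a coproduct of representable modules. Let $b$ be the sum of the indecomposable objects of $\mathrm H^0(\cD)$, and let $E$ be its endomorphism algebra in that category. The functor $\Hom(-,N)$ is cohomological on $\mathrm H^0(\cD)$, hence flat \cite[Lemma 2.7]{Kra00}. So the $E\otimes_kF$-module $P=\Hom(b,N)$ is flat over $E$.

As $k$ is algebraically closed, the simple $E\otimes_k F$-modules have the form $V\otimes_kF$ with $V$ simple over $E$. We have $\Tor_1^{E\otimes F}(P,V\otimes F)=\Tor_1^E(P,V)=0$. The algebra $E\otimes_k F$ is finite-dimensional, so $P$ is projective, and it is a direct sum of modules $\Hom_{\cK_U}(b,b_j)$ with $b_j$ indecomposable in $\mathrm H^0(\cD)$. This gives a morphism $\bigoplus_jb_j\to N$ that becomes bijective under $\Hom(b,-)$. It is an isomorphism, because $b$ generates $\cK_U$ and $\Sigma b\cong b$.

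By \eqref{eqghost}, $\phi$ and $\psi$ induce the same functor on the graded category $\mathrm H^*(\cD\otimes_kF)$. This yields an isomorphism $\eta:\Phi_U\to\Psi_U$ on the shifts of representable modules that is compatible with $\Sigma$. Extend $\eta$ to coproducts of such modules. The extension is natural, since a morphism from a representable module to a coproduct factors through a finite subcoproduct. Thus $\eta$ is an isomorphism of exact functors on all of $\cK_U$. It respects the actions, because every object of $\D(F)$ is a coproduct of shifts of $F$.
\end{proof}

\subsection{A secondary invariant}
Recall from \cite{BoK90} that a \emph{twisted complex} over a dg category is a finite formal sum $Q$ of shifted objects, with a strictly triangular matrix $q$ of degree one such that $dq+q^2=0$. The homotopy category of twisted complexes is a dense triangulated subcategory of the compact objects of the derived category. Let $\cS$ be the homotopy category of those twisted complexes over $\cA'$ that become contractible over $F$. It is dense in $(\cK')^c_Z$, since it contains $N\oplus\Sigma N$ for every $N\in(\cK')^c_Z$. By Thomason's theorem,
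\[\Kzero(\cS)\subset\Chow_0(\cT,\cK'_Z).\]

Write the matrix of $Q\in\cS$ as $q+m$, where $q$ has entries in $\cD\otimes_kR$ and $m$ has entries in $M\otimes_kR$. Then $(Q,q)$ is a twisted complex that is contractible over $F$, and $m$ is a cycle for the differential $d_q=d+[q,-]$. Choose a matrix $h$ of degree $-1$ over $\cD\otimes_kF$ with $d_qh=\id$, and put
\[\theta(Q):=\tau(mh)\in F/R.\]
Here $\tau$ is extended to matrices as a supertrace, so that it still vanishes on boundaries and graded commutators. The formula is modelled on the classical one for the variation of Reidemeister torsion.

\begin{lma}\label{lmatheta}
The element $\theta(Q)$ does not depend on $h$, and $\theta$ defines a homomorphism $\Kzero(\cS)\to F/R$.
\end{lma}
\begin{proof}
The endomorphism complex of $(Q,q)$ over $F$ is acyclic, so two choices of $h$ differ by some $d_qv$. We have $\tau(m\,d_qv)=-\tau(d_q(mv))=0$. If $Q$ is contractible over $R$, we may choose $h$ over $R$, and then $\theta(Q)=0$.

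Let $Q\to Q'$ be a closed morphism of degree zero between objects of $\cS$. On its cone $Q'\oplus\Sigma Q$, the matrices $q$ and $m$ are block triangular. Let $h_0$ be the block diagonal matrix formed from contractions for $Q'$ and $\Sigma Q$. Then $d_qh_0=\id+\nu$, where $\nu$ is closed and strictly block triangular. So $h=h_0(\id-\nu)$ is a block triangular contraction with the same diagonal blocks as $h_0$. Consequently
\[\theta(\cone(Q\to Q'))=\theta(Q')+\theta(\Sigma Q).\]
Applied to the identity, this gives $\theta(\Sigma Q)=-\theta(Q)$. Applied to a homotopy equivalence, it then shows that $\theta$ is invariant under isomorphisms in $\cS$. Hence $\theta$ is additive on exact triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmghost}]
By Lemma \ref{lmamf}(c), for $i=0,1$ there are a closed endomorphism of $a_i$ and a homotopy equivalence from its cone to $c$. The cone of this equivalence is a contractible twisted complex $P_i$ over $\cD$ on $\Sigma^2a_i\oplus\Sigma a_i\oplus c$. Its matrix has three entries
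\[f:\Sigma^2a_i\to\Sigma a_i,\qquad g:\Sigma a_i\to c,\qquad s:\Sigma^2a_i\to c,\]
which have degrees $0$, $0$ and $-1$ as morphisms of $\cD$. Multiply them by $t$, $t$ and $t^2$ respectively, keeping their names. The result is a twisted complex $Q_i$ over $\cA$ that is isomorphic to $P_i$ over $F$. Hence $Q_i\in\cK^c_Z$. In $\Kzero(\cK^c)$ we have $[Q_i]=[a_i]-[a_i]+[c]=[c]$, and so
\[\alpha:=[Q_0]-[Q_1]\in\ker(\iota_0).\]

For $\Phi(Q_i)$ the matrix $m$ is zero, so $\theta(\Phi_*\alpha)=0$. For $\Psi(Q_i)$ the only non-zero entry of $m$ is $t^{-1}\delta(s)$, since $\delta$ vanishes in degree $0$. Let $h':c\to\Sigma a_i$ and $h'':c\to\Sigma^2a_i$ be the indicated entries of a contraction $h$ of $Q_i$ over $F$. By \eqref{eqdelta},
\[\theta(\Psi Q_i)=-t^{-1}\str(G(sh'')).\]
Apply $G$ to the $(c,c)$-entry of the equation $d_qh=\id$. As $G$ kills boundaries and no entry of $q$ starts at $c$, we obtain
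\[G(gh')+G(sh'')=\id_{Gc}.\]
The module $Ga_i$ is concentrated in parity $i$. So the image of $Gg$ lies in parity $i$, and that of $Gs$ lies in parity $i+1$. Hence $G(sh'')$ is the projection onto the part of $Gc$ of parity $i+1$, and its supertrace is $(-1)^{i+1}$. It follows that $\theta(\Psi Q_i)=(-1)^it^{-1}$, and
\[\theta(\Psi_*\alpha)=2t^{-1}\ne0\quad\text{in }F/R,\]
because the characteristic is odd. Thus $\Phi_*\alpha\ne\Psi_*\alpha$, while $\Phi_U\cong\Psi_U$ by Lemma \ref{lmaiso}.
\end{proof}

\begin{cor}\label{cornogo}
\begin{enumerate}[label=(\alph*)]
\item Consider the category of $\cT_U$-modules and isomorphism classes of morphisms. There is no functor $\mathsf E$ from this category to abelian groups that admits maps $\partial:\mathsf E(\cK_U)\to\Chow_0(\cT,\cK_Z)$, natural in the $\cT$-module $\cK$, with image $\ker(\iota_0)$.
\item Consider the category of essentially small triangulated categories and isomorphism classes of exact functors. There is no functor $\mathsf E$ from this category to abelian groups that admits maps $\partial:\mathsf E(\cC/\cS)\to\Kzero(\cS)$, natural in the pair of a category $\cC$ and a thick subcategory $\cS$, with image $\ker(\Kzero(\cS)\to\Kzero(\cC))$.
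\end{enumerate}
\end{cor}
\begin{proof}
In case (a), write the element of Theorem \ref{thmghost} as $\alpha=\partial e$. Then
\[\Phi_*\alpha=\partial\,\mathsf E(\Phi_U)(e)=\partial\,\mathsf E(\Psi_U)(e)=\Psi_*\alpha,\]
a contradiction. For (b), argue in the same way with the pairs $\cK^c_Z\subset\cK^c$ and $(\cK')^c_Z\subset(\cK')^c$. Their Verdier quotients are full subcategories of $\cK_U$ and $\cK'_U$, so $\Phi$ and $\Psi$ induce isomorphic functors between them.
\end{proof}

\begin{rem}
The categories $\cK$ and $\cK'$ have dg models, so Theorem \ref{thmles} applies to them, with $\Chow_0(\cT_U,\cK_U;1)=\mathrm K_1(\cD\otimes_kF)$. The boundary maps are natural for dg functors. Hence $\phi\otimes F$ and $\psi\otimes F$ induce different maps on $\mathrm K_1$, although they induce isomorphic exact functors on the unbounded derived categories.
\end{rem}

\begin{thebibliography}{MTW15}
\small
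\bibitem[Bal07]{Bal07} P.~Balmer, \emph{Supports and filtrations in algebraic geometry and modular representation theory}, Amer. J. Math. 129 (2007).
\bibitem[Bal09]{Bal09} P.~Balmer, \emph{Niveau spectral sequences on singular schemes and failure of generalized Gersten conjecture}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem[Bal13]{Bal13} P.~Balmer, \emph{Tensor triangular Chow groups}, J. Geom. Phys. 72 (2013).
\bibitem[BF11]{BF11} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. 102 (2011).
\bibitem[BK17]{BK17} P.~Belmans and S.~Klein, \emph{Relative tensor triangular Chow groups for coherent algebras}, J. Algebra 487 (2017); arXiv:1607.03423.
\bibitem[BGT13]{BGT13} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. 17 (2013).
\bibitem[BoK90]{BoK90} A.~Bondal and M.~Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. 181 (1990).
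\bibitem[Bre11]{Bre11} M.~Breuning, \emph{Determinant functors on triangulated categories}, J. K-Theory 8 (2011); arXiv:math/0610435.
\bibitem[Buc21]{Buc21} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem[CS12]{CS12} A.~Canonaco and P.~Stellari, \emph{Non-uniqueness of Fourier--Mukai kernels}, Math. Z. 272 (2012).
\bibitem[Eis80]{Eis80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem[Fer05]{Fer05} D.~Ferrand, \emph{On the non additivity of the trace in derived categories}, preprint, 2005.
\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Kle15]{Kle15} S.~Klein, \emph{Relative tensor triangular Chow groups, singular varieties and localization}, arXiv:1510.00211.
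\bibitem[Kle16a]{Kle16a} S.~Klein, \emph{Chow groups of tensor triangulated categories}, J. Pure Appl. Algebra 220 (2016); arXiv:1301.0707.
\bibitem[Kle16b]{Kle16b} S.~Klein, \emph{Intersection products for tensor triangular Chow groups}, J. Algebra 449 (2016); arXiv:1505.07615.
\bibitem[Kra00]{Kra00} H.~Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. 139 (2000).
\bibitem[Kra10]{Kra10} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated categories, London Math. Soc. Lecture Note Ser. 375, 2010.
\bibitem[MTW15]{MTW15} F.~Muro, A.~Tonks and M.~Witte, \emph{On determinant functors and K-theory}, Publ. Mat. 59 (2015); arXiv:1006.5399.
\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973.
\bibitem[Ros96]{Ros96} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996).
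\bibitem[Sch02]{Sch02} M.~Schlichting, \emph{A note on K-theory and triangulated categories}, Invent. Math. 150 (2002).
\bibitem[Sch06]{Sch06} M.~Schlichting, \emph{Negative K-theory of derived categories}, Math. Z. 253 (2006).
\bibitem[SGA5]{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions L}, Lecture Notes in Math. 589, Springer, 1977.
\bibitem[Ste13]{Ste13} G.~Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. 681 (2013).
\bibitem[Ste17]{Ste17} G.~Stevenson, \emph{The local-to-global principle for triangulated categories via dimension functions}, J. Algebra 473 (2017); arXiv:1601.01205.
\bibitem[Tab05]{Tab05} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005).
\bibitem[Tho97]{Tho97} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
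\end{thebibliography}

\end{document}
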